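\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{problem}{Problem}
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\newcommand{\IT}{I^{\mathcal{T}}}
\newcommand{\IED}{I^{\mathcal{ED}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\mesh}{\operatorname{mesh}}

\begin{document}

\title[Exact dendrite maps with small entropy]
{A short construction of exact dendrite maps with small entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 37B40, 37B45; Secondary 37B05, 37E25}

\keywords{Topological entropy, transitive map, exact map, dendrite, Markov map.}

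\begin{abstract}
\v Spitalsk\'y proved that a dendrite whose free arcs do not all lie in one
subtree carries exactly Devaney chaotic maps of arbitrarily small entropy.
We give a short elementary construction of such maps. It makes no use of free
arcs and works on every non-degenerate dendrite other than a tree, so it also
answers a question of Baldwin in full.
\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

A continuous selfmap $f$ of a compact metric space $X$ is \emph{transitive}
if any non-empty open set has an image under some $f^n$, $n\ge1$, meeting any
other prescribed non-empty open set. It is \emph{exact} if each non-empty open
set is mapped onto $X$ by some iterate. An exact map of an infinite space with
dense periodic points is called \emph{exactly Devaney chaotic}. How much
topological entropy $h(f)$ these properties force on a given space is measured by
\begin{align*}
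 \IT(X)&=\inf\{h(f):\ f:X\to X \text{ is transitive}\},\\
 \IED(X)&=\inf\{h(f):\ f:X\to X \text{ is exactly Devaney chaotic}\};
\end{align*}
clearly $\IT(X)\le\IED(X)$. Blokh \cite{Blo82} found that
$\IT([0,1])=(1/2)\log2$. For a tree with $n$ end points, Alsed\`a, Baldwin,
Llibre and Misiurewicz \cite{ABLM} obtained the lower bound $(1/n)\log2$. It is
sharp for stars \cite{AKLS} and, when $n$ is a power of two, for combs
\cite{Ye}. The bound tends to zero with growing $n$, and Baldwin asked what
happens when there are infinitely many end points.

\begin{problem}[\cite{Bal01}]
Let $X$ be a non-degenerate dendrite other than a tree. Must $\IT(X)$ vanish?
\end{problem}

\v Spitalsk\'y gave the following partial answer.

\begin{theoremA}[{\cite[Theorem~A]{Sp}}]\label{T:A}
Let $X$ be a non-degenerate dendrite whose free arcs are not all contained in a
single subtree. Then $X$ admits exactly Devaney chaotic maps of arbitrarily small
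entropy. Thus $\IT(X)=\IED(X)=0$. Neither infimum is attained.
\end{theoremA}

The proof in \cite{Sp} builds on two companion papers, which develop
length-expanding Lipschitz maps \cite{Sp12a} and an entropy estimate for
$P$-Lipschitz maps \cite{Sp12b}. It also needs an asymptotic analysis of Perron
eigenvalues by the rome method. Our aim is to replace all of this by a direct
construction. The construction turns out to give more, namely an affirmative
answer to Baldwin's question, which to our knowledge has remained open.

\begin{theoremA}\label{T:B}
Let $X$ be a non-degenerate dendrite which is not a tree. Then for every $L>1$
there is an exactly Devaney chaotic map $F:X\to X$ with $h(F)\le\log L$.
\end{theoremA}

We start from a piecewise linear Markov map, with slopes below $L$, on a star or
a comb in $X$. The rest of $X$ is attached one arc at a time. Each new arc is
declared to be so short that the map can make a detour through it with its slopes
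still below $L$. Values at the points of the Markov partition are never changed
afterwards, and in a dendrite this preserves all covering relations. Hence the
limit map is both $L$-Lipschitz and exact.

Theorem~\ref{T:B} is proved from textbook facts on dendrites and the definition
of entropy. The last sentence of Theorem~\ref{T:A} follows, just as in \cite{Sp},
from a theorem of Dirb\'ak, Snoha and \v Spitalsk\'y \cite{DSS}. That sentence
does not extend to all dendrites, since Byszewski, Falniowski and Kwietniak
\cite{BFK} constructed a transitive dendrite map with zero entropy.

Several of our ingredients have precedents. The reduction to stars and combs is
taken from \cite{Sp}. Our star map is a variant of the one in \cite{AKLS}, and
the teeth of a comb are permuted by the binary adding machine also in
\cite[Appendix~1]{Sp}; compare \cite{Ye}. Arcs are attached to trees at a small
cost in entropy in \cite{Ye} and \cite{HKO}, and metrics with rapidly decreasing
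lengths of arcs appear in \cite{Sp12a}. On the Gehman dendrite, Kwietniak,
Oprocha and Tomaszewski \cite{KOT} obtain mixing non-exact maps of any positive
entropy by modifying Markov maps under a Lipschitz bound, and they suggest that
analogous results should hold on all dendrites with infinitely many end points.
The main new step here is Proposition~\ref{P:attach}, which attaches an arc at an
\emph{arbitrary} point and can be repeated indefinitely.

Section~\ref{S:prelim} collects what we need about dendrites and their metrics.
Section~\ref{S:markov} contains the maps on stars and combs and the attaching
step. In Section~\ref{S:dendrites} we pass to the limit and prove both theorems.

\section{Preliminaries}\label{S:prelim}

\subsection{Dendrites}
A \emph{dendrite} is a locally connected continuum without simple closed curves.
The \emph{order} of a point is the number of components of its complement.
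\emph{End points} have order one and \emph{branch points} have order at least
three. An arc is \emph{free} if it becomes open after removing its two ends. A
\emph{tree} is a dendrite which is a finite union of arcs.

We use the following standard facts about a dendrite $X$, see
\cite[Chapters~IX and~X]{Nad}. Distinct points $x,y$ are joined by a unique arc
$[x,y]$; we put $(x,y)=[x,y]\setminus\{x,y\}$. Subcontinua of $X$ are dendrites,
so they contain the arc between any two of their points. Every continuous selfmap
of $X$ has a fixed point. If $X$ is non-degenerate and has finitely many end
points, it is a tree. For each subcontinuum $Y$ there is a continuous \emph{first
point retraction} $r_Y:X\to Y$, which sends $x\notin Y$ to the point where every
arc from $x$ to $Y$ first meets $Y$. If $Z\subseteq Y$ are subcontinua, then
$r_Z=r_Z\circ r_Y$.

\subsection{Trees}
An \emph{$n$-star} consists of $n$ arcs which share one end point and are
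otherwise disjoint. An \emph{$n$-comb} consists of an arc $S$ and $n$ pairwise
disjoint arcs $[s_i,t_i]$ with $[s_i,t_i]\cap S=\{s_i\}$, both ends of $S$ being
among the points $s_i$. Each of these trees is determined by $n$ up to
homeomorphism.

\begin{lemma}\label{L:starOrComb}
A non-degenerate dendrite which is not a tree contains, for each $n\ge3$, an
$n$-star or an $n$-comb.
\end{lemma}
\begin{proof}
There are infinitely many end points, so there is a subtree $T$ with more than
$n^n$ end points. A point of order at least $n$ in $T$ gives an $n$-star, and an
arc containing $n$ branch points of $T$ gives an $n$-comb. If neither existed,
then from a fixed end point of $T$ we could reach any other one by making fewer
than $n$ choices, each among fewer than $n$ directions. So $T$ would have at most
$n^n$ end points.
\end{proof}

\subsection{Convex metrics and entropy}
A compatible metric on a tree is \emph{convex} if every arc $A$ is isometric to a
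real interval; its length is denoted by $\abs{A}$. We say that $T'=T\cup[a,c]$
arises from a tree $T$ by \emph{attaching} the arc $[a,c]$ if
$T\cap[a,c]=\{a\}$. A convex metric on $T$ then extends to a convex metric on
$T'$ in which $[a,c]$ has any prescribed positive length.

The entropy estimate in the next lemma is the classical one for Lipschitz maps,
cf.~\cite[Theorem~3.2.9]{KH}.

\begin{lemma}\label{L:metric}
Let $T_0\subseteq T_1\subseteq\dots$ be subtrees of a dendrite $X$ with dense
union, where $T_k$ arises from $T_{k-1}$ by attaching an arc $A_k$. Put
$r_k=r_{T_k}$. Let $d$ be a metric on $\bigcup_kT_k$ which is convex on every
$T_k$ and satisfies $\abs{A_k}<2^{-k}$ for $k\ge1$. Then $d$ extends to a
compatible metric on $X$ such that
\begin{equation}\label{EQ:close}
 d(x,r_k(x))\le2^{-k}\qquad\text{for all }x\in X,\ k\ge0.
\end{equation}
If $L>1$ and $F:X\to X$ is $L$-Lipschitz in this metric, then $h(F)\le\log L$.
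\end{lemma}
\begin{proof}
The formula $d_k(x,y)=d(r_k(x),r_k(y))$ defines continuous pseudometrics on $X$.
On $T_k$ the map $r_{k-1}$ just collapses $A_k$, so
$d_{k-1}\le d_k\le d_{k-1}+2^{-k}$. Hence the $d_k$ converge uniformly to a
continuous pseudometric which extends $d$ and satisfies \eqref{EQ:close}. Given
$x\ne y$, take disjoint subcontinua $U,V$ which are neighborhoods of $x,y$, and
take $T_k$ meeting both. Then $r_k(x)\in U$ and $r_k(y)\in V$, so
$d(x,y)\ge d_k(x,y)>0$. Thus $d$ is a continuous metric on a compact space, and so
it is compatible.

The tree $T_0$ has a $2^{-k}$-dense subset with $O(2^k)$ points, and $A_i$ has
one with $2^{k-i}$ points for $1\le i\le k$. By \eqref{EQ:close}, their union is
$2^{1-k}$-dense in $X$. So there is a constant $C$ such that, for every
$\delta\in(0,1)$, some $\delta$-dense subset of $X$ has at most $C/\delta$
points. For $\delta=\eps L^{-n}$ such a set is $(n,\eps)$-spanning for $F$ and has
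at most $CL^n/\eps$ points. Therefore $h(F)\le\log L$.
\end{proof}

\section{Markov maps on trees}\label{S:markov}

Throughout this section $L>1$ is fixed and trees carry convex metrics.

\subsection{Admissible pairs}
Let $P$ be a finite subset of a tree $T$ containing all its end points and branch
points. The closures of the components of $T\setminus P$ are the \emph{$P$-basic
arcs}, and $\mesh P$ is the largest of their lengths. A map is \emph{linear} on an
arc, with \emph{slope} $s>0$, if it multiplies all distances within this arc by
$s$.

\begin{definition}\label{D:admissible}
Let $P$ be as above and let $f:T\to T$ be continuous with $f(P)\subseteq P$. The
pair $(f,P)$ is \emph{admissible} if
\begin{enumerate}
 \item[(a)] on every $P$-basic arc, $f$ is linear with slope less than $L$;
 \item[(b)] every $P$-basic arc is mapped onto $T$ by some iterate of $f$;
 \item[(c)] all points of $P$ are eventually mapped to one fixed point $p\in P$.
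\end{enumerate}
An admissible pair $(g,Q)$ on a tree $T'\supseteq T$ \emph{extends} $(f,P)$ if
the metric of $T'$ extends that of $T$, $Q\supseteq P$, and $g=f$ on $P$.
\end{definition}

Such a map $f$ is $L$-Lipschitz, finite-to-one and surjective. An extension may
differ from $f$ outside $P$, but it keeps the covering relations of $f$.

\begin{lemma}\label{L:cover}
Let $(f,P)$ be admissible on $T$, and let $g$ be a continuous selfmap of a
dendrite containing $T$ with $g=f$ on $P$. Then $g^m(C)\supseteq f^m(C)$ for every
union $C$ of $P$-basic arcs and every $m\ge1$.
\end{lemma}
\begin{proof}
If $[u,v]$ is $P$-basic, the continuum $g([u,v])$ contains
$[f(u),f(v)]=f([u,v])$, which is again a union of $P$-basic arcs. Now use
induction on $m$.
\end{proof}

For an admissible pair $(f,P)$ put $P^{(j)}=f^{-j}(P)$, $j\ge0$. These finite sets
increase with $j$. By (a), $f$ maps every $P^{(j+1)}$-basic arc linearly onto a
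$P^{(j)}$-basic arc.

\begin{lemma}\label{L:refine}
Let $(f,P)$ be admissible on $T$.
\begin{enumerate}
 \item[(i)] If $P\subseteq Q\subseteq P^{(j)}$ and $f(Q)\subseteq Q$, then $(f,Q)$
  is admissible.
 \item[(ii)] $\mesh P^{(j)}\to0$ as $j\to\infty$.
 \item[(iii)] For every $a\in T$ there is an admissible pair $(g,Q)$ on $T$ which
  extends $(f,P)$ and has $a\in Q$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Each $Q$-basic arc contains a $P^{(j)}$-basic arc, which $f^j$ maps onto a
$P$-basic arc. This gives (b), while (a) and (c) are clear.

(ii) Take $m$ such that $f^m$ maps every $P$-basic arc onto $T$. The tree $T$ is
not itself a $P$-basic arc, since then $f$ would permute the two points of $P$,
contrary to (c). So no $P$-basic arc is $P^{(m)}$-basic. Hence there is $\kappa<1$
with $\abs{E'}\le\kappa\abs{E}$ whenever a $P^{(m)}$-basic arc $E'$ lies in a
$P$-basic arc $E$. As $f^j$ is linear on $P^{(j)}$-basic arcs, the same inequality
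holds for a $P^{(j+m)}$-basic arc $E'$ in a $P^{(j)}$-basic arc $E$. Thus
$\mesh P^{(j+m)}\le\kappa\mesh P^{(j)}$.

(iii) We may assume that $a\in(u,v)$, where $[u,v]$ is $P$-basic. By (ii) we can
choose $j$ and a point $a'\in P^{(j)}\cap(u,v)$ as close to $a$ as we wish. Let
$\varphi:T\to T$ be the homeomorphism which is the identity outside $(u,v)$ and
maps $[u,a']$, $[a',v]$ linearly onto $[u,a]$, $[a,v]$. Put
$$
 g=\varphi\circ f\circ\varphi^{-1},\qquad Q=\varphi(P^{(j+1)}).
$$
Then $Q\supseteq P\cup\{a\}$ and $g=f$ on $P$. Conditions (b) and (c) follow from
(i) by conjugacy. Since $\varphi$ is linear on $P^{(j)}$-basic arcs, $g$ is linear
on $Q$-basic arcs. The map $f$ has finitely many slopes, all less than $L$, and
the slopes of $\varphi$ tend to $1$ as $a'\to a$. So (a) holds if $a'$ is close
enough to $a$.
\end{proof}

\subsection{Admissible pairs on stars and combs}

\begin{lemma}\label{L:star}
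For all large $n$, the $n$-star with a suitable convex metric carries an
admissible pair.
\end{lemma}
\begin{proof}
Fix $\lambda\in(1,L)$ and give the arms $B_i=[p,t_i]$, $0\le i<n$, the lengths
$\lambda^i$. Let $f$ fix $p$ and map $B_i$ linearly onto $B_{i+1}$ for $i<n-1$.
Divide $B=B_{n-1}$ into three equal arcs and map them linearly along the route
$p\to t_0\to t_1\to p$. Let $P$ consist of $p$, all the $t_i$ and the two division
points. Then (c) holds. The slopes on $B$ are at most
$3(1+\lambda)/\lambda^{n-1}$, so (a) holds for large $n$.

Every $P$-basic arc has an iterate containing $B$. Since $f(B)=B_0\cup B_1$, both
$f^{n}(B)$ and $f^{n-1}(B)$ contain $B$. As $n$ and $n-1$ are coprime,
$f^m(B)\supseteq B$ for all large $m$. Together with $f^{i+1}(B)\supseteq B_i$,
this gives $f^m(B)=\bigcup_iB_i$ for all large $m$, and (b) follows.
\end{proof}

\begin{lemma}\label{L:comb}
For all large $q$, the $2^q$-comb with a suitable convex metric carries an
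admissible pair.
\end{lemma}
\begin{proof}
Fix $\theta\in(0,1/2)$ such that $\lambda=1/(1-2\theta)<L$, and put $n=2^q$. For
$0\le i<n$ with binary expansion $i=\sum_{k=0}^{q-1}i_k2^k$, define the real
number
$$
 s_i=\sum_{k=0}^{q-1}i_k\theta^k.
$$
If $i\ne j$ and $2^k$ is the largest power of two dividing $i-j$, then $k$ is the
first place where the digits of $i$ and $j$ differ. Hence
$$
 (1-2\theta)\,\frac{\theta^k}{1-\theta}\le\abs{s_i-s_j}\le\frac{\theta^k}{1-\theta}\,.
$$
These bounds depend only on $i-j$, so
\begin{equation}\label{EQ:odometer}
 0<\abs{s_{i+1}-s_{j+1}}\le\lambda\abs{s_i-s_j}
 \qquad\text{for distinct }i,j<n-1.
\end{equation}
Form the comb $T$ from the interval $S=[s_0,s_{n-1}]$ by attaching arcs
$B_i=[s_i,t_i]$ of length $\theta^q\lambda^i$, $0\le i<n$.

For $i<n-1$ put $f(s_i)=s_{i+1}$ and let $f$ map $B_i$ onto $B_{i+1}$ with slope
$\lambda$. Put $f(s_{n-1})=t_0$ and extend $f$ to $S$ linearly between
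neighboring points $s_i$. The rightmost of these intervals is
$J=[s_{n/2-1},s_{n-1}]$. It has length $\theta^{q-1}$ and its image
$[s_{n/2},t_0]$ has length $\theta^{q-1}+\theta^q$, so the slope on $J$ is
$1+\theta<\lambda$. The other slopes on $S$ are at most $\lambda$ by
\eqref{EQ:odometer}. Moreover,
\begin{equation}\label{EQ:spine}
 f(S)=[t_0,s_{n-1}]=B_0\cup S.
\end{equation}
This is an arc containing $S$, so $f$ has a fixed point $p\in S$, which is none
of the $s_i$. Finally, map the two halves of $B_{n-1}$ linearly along the route
$t_0\to s_{n-1}\to p$. Their images are shorter than $3$, while
$\abs{B_{n-1}}=\theta^q\lambda^{2^q-1}\to\infty$ as $q\to\infty$. Let $P$ consist
of $p$, all the $s_i$ and $t_i$, and the midpoint of $B_{n-1}$. Then (c) holds,
and (a) holds for large $q$.

It remains to check (b). By \eqref{EQ:spine}, $f^n(S)=T$. Since
$f^{n-i}(B_i)\supseteq S$ and $f(J)\supseteq B_0$, the arcs $B_i$ and $J$ are
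eventually mapped onto $T$. Any $P$-basic arc in $S$ other than $J$ has an end
point $s_i$ with $i<n-1$, and its image contains a $P$-basic arc in $S$ with the
end point $s_{i+1}$. So some iterate of it contains $J$. (The arc $J$ is
$P$-basic, because $f(J)\cap J=\emptyset$ for $q\ge2$.) Lastly, the image of
either half of $B_{n-1}$ contains $J$.
\end{proof}

\subsection{Attaching an arc}
The new arc will be mapped in the same way as a tiny neighboring arc $E$, and it
will be covered by a detour inserted into a basic arc $K$. Condition (c) allows us
to keep $K$ away from the first iterates of $E$.

\begin{proposition}\label{P:attach}
Let $(f_0,P_0)$ be admissible on $T_0$, and let $(f,P)$ be an admissible pair on
$T\supseteq T_0$ which extends it and satisfies $f(T_0)=T$. Let $T'$ arise from
$T$ by attaching an arc $A=[a,c]$, and let $\eps>0$. Then there are a convex
metric on $T'$ and an admissible pair $(g,Q)$ on $T'$ extending $(f,P)$ such that
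$$
 g(T_0)=T',\qquad \abs{A}<\eps,\qquad \mesh Q<\eps.
$$
\end{proposition}
\begin{proof}
By Lemma~\ref{L:refine}(iii) we may assume that $a\in P$; the equality $f(T_0)=T$
persists by Lemma~\ref{L:cover}. Let $p\in P_0$ be the fixed point from (c).

There is $b\in T_0\setminus\{p\}$ with $f(b)=a$. For $a\ne p$ this follows from
$f(T_0)=T$, and for $a=p$ from (c) applied to a point of $P_0\setminus\{p\}$. The
orbit $O=\{f^i(a):i\ge0\}\subseteq P$ does not contain $b$, since otherwise $b$
would be a periodic point in $P\setminus\{p\}$. Replacing $P$ by some $P^{(j)}$
and using Lemma~\ref{L:refine}(i),(ii), we may thus assume that there is a
$P$-basic arc
$$
 K=[b,b']\subseteq T_0\qquad\text{with}\qquad K\cap O=\emptyset.
$$

With $P$ and $K$ now fixed, take a $P^{(j)}$-basic arc $E=[a,a']$, where $j$ is so
large that
\begin{equation}\label{EQ:slack}
 \abs{E}<\eps\qquad\text{and}\qquad \abs{f(K)}+2\abs{E}<L\abs{K}.
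\end{equation}
Put $R=P\cup\{a',f(a'),\dots,f^j(a')\}$. Since $f^j(a')\in P$, the pair $(f,R)$ is
admissible by Lemma~\ref{L:refine}(i). For $0\le i\le j$ the arc $f^i(E)$ is
$P^{(j-i)}$-basic and meets $O$, so it lies in a $P$-basic arc different from $K$.
Hence $R$ misses $(b,b')$, and $K$ is $R$-basic.

Give $A$ the length $\abs{E}$ and define a continuous map $g:T'\to T'$ as follows:
\begin{itemize}
 \item $g=f$ on $T\setminus(b,b')$;
 \item $g$ maps $A$ linearly onto $f(E)$, with $g(a)=f(a)$ and $g(c)=f(a')$;
 \item on $K$, the map $g$ runs with constant speed from $a$ to $c$, back to $a$,
  and then along $f(K)$ to $f(b')$.
\end{itemize}
Let $u\in K$ be the point with $g(u)=c$ and put $Q=R\cup\{u,c\}$. Then $g=f$ on
$R$ and $u\mapsto c\mapsto f(a')\in R$, so $g(Q)\subseteq Q$ and (c) holds. The
$Q$-basic arcs are $A$, $[b,u]$, $[u,b']$ and the $R$-basic arcs other than $K$.
The slope of $g$ on $A$ is that of $f$ on $E$, and its slope on the two parts of
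$K$ is less than $L$ by \eqref{EQ:slack}. This gives (a).

Since $g(K)=f(K)\cup A$, we have $g(T_0)=T'$. By Lemma~\ref{L:cover}, every
$R$-basic arc has a $g$-iterate containing $T$, and the next iterate is $T'$. The
arc $g(A)=[f(a),f(a')]$ contains an $R$-basic arc, and the images of $[b,u]$ and
$[u,b']$ contain $A$. This gives (b). Finally, to get $\mesh Q<\eps$, replace $Q$
by $g^{-l}(Q)$ with $l$ large.
\end{proof}

\section{Exact maps with small entropy on dendrites}\label{S:dendrites}

Both theorems are consequences of the following proposition.

\begin{proposition}\label{P:limit}
Let $X$ be a dendrite which is not a tree, and let $L>1$. Suppose that a subtree
$T_0$ of $X$, with some convex metric, carries a pair $(f_0,P_0)$ which is
admissible for this $L$. Then there is an exactly Devaney chaotic map $F:X\to X$
with $h(F)\le\log L$.
\end{proposition}
\begin{proof}
Fix a dense sequence in $X$. For $k\ge1$ let $c_k$ be its first term outside
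$T_{k-1}$, and put $A_k=[r_{T_{k-1}}(c_k),c_k]$ and $T_k=T_{k-1}\cup A_k$. The
union of the trees $T_k$ is dense in $X$. Starting from $f_0(T_0)=T_0$ and
applying Proposition~\ref{P:attach} repeatedly, we obtain convex metrics and
admissible pairs $(f_k,P_k)$ on $T_k$, each extending the previous one, with
$$
 f_k(T_0)=T_k,\qquad\abs{A_k}<2^{-k},\qquad\mesh P_k<2^{-k}\qquad(k\ge1).
$$
Equip $X$ with the metric from Lemma~\ref{L:metric}. The set $D=\bigcup_kP_k$ is
dense in $X$, and the restrictions $f_k|_{P_k}$ together form an $L$-Lipschitz
selfmap of $D$. Let $F:X\to X$ be its $L$-Lipschitz extension. By
Lemma~\ref{L:metric}, $h(F)\le\log L$.

We show that $F$ is exact. Since $F=f_k$ on $P_k$, Lemma~\ref{L:cover} gives
$F(T_0)\supseteq T_k$ for every $k$. As $F(T_0)$ is compact, it equals $X$. By the
same lemma and (b), every $P_k$-basic arc has an $F$-iterate containing $T_0$.
Therefore
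\begin{equation}\label{EQ:onto}
 \text{for all $k$, each $P_k$-basic arc is mapped onto $X$ by an iterate of $F$.}
\end{equation}
Let $U$ be a non-empty open set. For large $k$ it contains a $P_k$-basic arc $E$
together with the closed $2^{-k}$-neighborhood of $E$. So $F$ is exact.

It remains to find a periodic point in $U$. For large $l$ there is a $P_l$-basic
arc $E'\subseteq E\setminus P_k$. By \eqref{EQ:onto}, $F^m(E')=X$ for some
$m\ge1$. Then $r_E\circ F^m$ maps $E'$ onto the arc $E\supseteq E'$, so it fixes a
point $z\in E'$. Put $Y=r_E^{-1}(z)$; thus $F^m(z)\in Y$. The set $Y$ is closed
and contains the arc from any of its points to $z$, so it is a dendrite (possibly
degenerate). Since $z\notin P_k$, we have $Y\cap T_k=\{z\}$. Hence
$r_{T_k}(Y)=\{z\}$, and $Y\subseteq U$ by \eqref{EQ:close}. Also, $r_Y(x)=z$ for
$x\notin Y$, because $[x,z]=[x,r_E(x)]\cup[r_E(x),z]$ meets $Y$ only at $z$.

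The map $r_Y\circ F^m:Y\to Y$ has a fixed point $w$. If $F^m(w)\notin Y$, then
$w=z$, which contradicts $F^m(z)\in Y$. So $F^m(w)\in Y$, and hence
$F^m(w)=w\in U$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:B}]
Given $L>1$, take $n=2^q$ so large that Lemmas~\ref{L:star} and~\ref{L:comb} both
apply. By Lemma~\ref{L:starOrComb}, $X$ contains an $n$-star or an $n$-comb $T_0$.
Now apply Proposition~\ref{P:limit}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:A}]
The hypothesis implies that $X$ is not a tree and that it has a free arc. By the
first fact, Theorem~\ref{T:B} gives exactly Devaney chaotic maps of arbitrarily
small entropy, so $\IT(X)=\IED(X)=0$.

By \cite[Theorem~C]{DSS}, if a compact metrizable space has an open subset
homeomorphic to $(0,1)$ and is not a finite disjoint union of circles, then every
transitive map on it has positive entropy (see \cite{KW} for another proof). By
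the second fact this applies to $X$, so neither infimum is attained.
\end{proof}

\end{document}
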